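\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}

\begin{document}

\title{Symmetries of projective spaces and spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a real or complex inner product space of dimension at least three, not necessarily complete, and let $0<\alpha<\tfrac{\pi}{2}$.
We give a short proof that a bijection of the projective space $P(H)$ which preserves the single angle $\alpha$ in both directions is a Wigner symmetry.
Geh\'er proved this for real spaces, and for complex spaces when $\alpha\leq\tfrac{\pi}{4}$.
Geh\'er and Mori later treated the remaining angles in complex Hilbert spaces.
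We also prove Geh\'er's theorems on real spheres and on $P(\C^2)$.
In the real case the main step is to place five equilateral triangles around a point.
In the complex case one argument covers all angles and all dimensions at least three.
\end{abstract}

\maketitle


\section{Introduction}

A recurring theme of functional analysis, going back to the Mazur--Ulam theorem, is that a bijection which respects distances must also respect a linear structure.
Wigner's theorem \cite{W} is the instance of this principle that underlies the notion of symmetry in quantum mechanics.
Let $H$ be a real or complex inner product space, let $[v_1,\dots,v_n]$ denote the span of $v_1,\dots,v_n\in H$, and let $P(H)$ be the set of \emph{lines}, that is, of one-dimensional subspaces.
The angle between two lines is
$$
\measuredangle([u],[v])=\arccos|\langle u,v\rangle| \qquad (\|u\|=\|v\|=1).
$$
Lines model pure states, and the squared cosine of the angle is the transition probability.
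According to Wigner, a bijection of $P(H)$ that leaves all angles unchanged comes from a linear or conjugate-linear isometry of $H$.
Uhlhorn \cite{U} discovered that for Hilbert spaces of dimension at least three it suffices to preserve the angle $\tfrac{\pi}{2}$ in both directions.

It is natural to ask whether another angle $\alpha$ can take the place of $\tfrac{\pi}{2}$.
Li, Plevnik and \v Semrl \cite{LPS} showed that it can if $\alpha\leq\tfrac{\pi}{4}$ and $H$ is real of finite dimension at least five.
Geh\'er \cite{G} settled the real case, the case $H=\C^2$, and the complex case for $\alpha\leq\tfrac{\pi}{4}$.
He relied on a theorem about spheres, which he also proved, and whose forerunners are the Beckman--Quarles theorem \cite{BQ} and a spherical version of it due to Everling (see \cite[Section 2]{G}).
Geh\'er and Mori \cite{GM} dealt with $\tfrac{\pi}{4}<\alpha<\tfrac{\pi}{2}$ in complex Hilbert spaces by a different method.
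Mainkar and Schmidt \cite[Theorem B]{MS} gave a Riemannian argument for two-point homogeneous manifolds.
It applies to finite-dimensional spheres when $\alpha<\tfrac{\pi}{3}$, and to finite-dimensional projective spaces when $\alpha<\tfrac{\pi}{6}$.

Here we prove the four theorems of \cite{G}, together with the main theorem of \cite{GM}, by means of five elementary lemmas.
The only theorems on preservers that we quote are Wigner's and the three-dimensional case of Uhlhorn's.

Several ideas are taken from the earlier papers.
Producing arbitrarily small preserved distances, detecting midpoints by their uniqueness, and chaining equilateral triangles are standard devices for problems of Beckman--Quarles type.
From \cite{G} we take the description of the real lines at angle $\alpha$ from a given line as a sphere, including the angle $\beta$ of Lemma \ref{five}.
The passages from $\tfrac{2\pi}{3}$ to $\tfrac{\pi}{3}$ on spheres and from $\alpha$ to $\pi-2\alpha$ in $P(\R^3)$, the use of double orthogonal complements in Lemma \ref{uhl}, and the deduction of Theorem \ref{qubit} from Theorem \ref{sphere} also come from there.
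From \cite{GM} we take the plan for the complex case: to use double $\alpha$-sets of triples to show that projective lines are preserved, and then to apply the result for $\C^2$.

The simplification is due to the following steps.
\begin{itemize}
\item One construction, with five equilateral triangles, produces smaller preserved angles both on spheres and on real projective spaces. It replaces the diameter computations and the calculus of sums and differences of angles in \cite{G}.
\item A linear identity on the edges of a tetrahedron handles the spherical angle $\tfrac{2\pi}{3}$, and a parity argument handles the large angles in all real projective spaces.
\item In the complex case we attach a finite set to each pair of nearby points. The image of this set is finite and invariant under a circle of isometries, which forces it into a projective line. This makes the classification of highly-$\alpha$-symmetric sets, the main work of \cite{GM}, unnecessary.
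\end{itemize}

Section \ref{statements} contains the statements.
Spheres are treated in Section \ref{spheres}, and projective spaces in Section \ref{projective}.


\section{Statements of the main results}\label{statements}

Inner products are linear in the first variable, and completeness is never assumed.
If $H$ is real, we equip its unit sphere $S_H$ with the metric $\sphericalangle(x,y)=\arccos\langle x,y\rangle$.
The angle $\measuredangle$ is a metric as well, because for unit vectors it is the quotient $\min_{|\lambda|=1}\arccos\re\langle u,\lambda v\rangle$ of the spherical metric of the underlying real space.

We say that a bijection \emph{preserves the angle} $\alpha$ if it does so in both directions: two points are at angle $\alpha$ if and only if their images are.
A \emph{Wigner symmetry} is a map $[v]\mapsto[Uv]$ of $P(H)$, where $U\colon H\to H$ is a bijective isometry which is linear or, in the complex case, possibly conjugate-linear.

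\begin{theorem}[Geh\'er]\label{real}
Let $H$ be a real inner product space, $\dim H\geq3$ and $0<\alpha<\tfrac{\pi}{2}$.
Every bijection $\phi$ of $P(H)$ that preserves the angle $\alpha$ is a Wigner symmetry.
\end{theorem}

On spheres the right angle is an exception, since it does not distinguish $x$ from $-x$.

\begin{theorem}[Geh\'er]\label{sphere}
Let $H$ be a real inner product space, $\dim H\geq3$ and $0<\alpha<\pi$.
For every bijection $\psi$ of $S_H$ that preserves the angle $\alpha$ there is a bijective linear isometry $R$ of $H$ such that, for all $x\in S_H$,
\begin{itemize}
\item[(i)] $\psi(x)=Rx$ if $\alpha\neq\tfrac{\pi}{2}$,
\item[(ii)] $\psi(x)\in\{Rx,-Rx\}$ if $\alpha=\tfrac{\pi}{2}$.
\end{itemize}
\end{theorem}

This exception reappears in $P(\C^2)$, where $[v]^\perp$ denotes the line orthogonal to $[v]$.

\begin{theorem}[Geh\'er]\label{qubit}
Let $0<\alpha<\tfrac{\pi}{2}$.
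For every bijection $\phi$ of $P(\C^2)$ that preserves the angle $\alpha$ there is a unitary or antiunitary operator $U$ on $\C^2$ such that, for all lines $[v]$,
\begin{itemize}
\item[(i)] $\phi([v])=[Uv]$ if $\alpha\neq\tfrac{\pi}{4}$,
\item[(ii)] $\phi([v])\in\{[Uv],[Uv]^\perp\}$ if $\alpha=\tfrac{\pi}{4}$.
\end{itemize}
\end{theorem}

The last theorem is proved in \cite{G} for $\alpha\leq\tfrac{\pi}{4}$, and in \cite{GM} for Hilbert spaces and $\alpha>\tfrac{\pi}{4}$.

\begin{theorem}[Geh\'er, Geh\'er--Mori]\label{complex}
Let $H$ be a complex inner product space, $\dim H\geq3$ and $0<\alpha<\tfrac{\pi}{2}$.
Every bijection $\phi$ of $P(H)$ that preserves the angle $\alpha$ is a Wigner symmetry.
\end{theorem}

We use the two classical theorems in the following form.
\begin{itemize}
\item[(W)] (Wigner; see R\"atz \cite{R} for this version.) If $H$ is a real or complex inner product space with $\dim H\geq2$, then a bijection of $P(H)$ that preserves all angles is a Wigner symmetry.
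\item[(U)] (Uhlhorn \cite{U}.) A bijection of $P(\R^3)$ or of $P(\C^3)$ that preserves the angle $\tfrac{\pi}{2}$ is a Wigner symmetry.
\end{itemize}


\section{Symmetries of spheres}\label{spheres}

In this section we prove Theorem \ref{sphere}.
Two of the lemmas apply to real projective spaces as well, and we state them for both settings.

Two points of a sphere or of a projective space are \emph{$\alpha$-neighbours} if their angle is $\alpha$.
We write $\mathcal{A}^\alpha$ for the set of common $\alpha$-neighbours of all points of $\mathcal{A}$.
A bijection $\phi$ that preserves $\alpha$ satisfies $\phi(\mathcal{A}^\alpha)=\phi(\mathcal{A})^\alpha$.
Its inverse also preserves $\alpha$, so when we deduce that a further angle is preserved, we need to check only one direction.

Let $H$ be real, and let $x,y\in S_H$ be at angle $\gamma\in(0,\pi)$.
Projecting onto $[x,y]$ gives
\begin{equation}\label{common}
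\begin{gathered}
\{x,y\}^\alpha=\left\{c+h\colon h\perp[x,y],\ \|h\|^2=1-\|c\|^2\right\},\\
\text{where}\quad c=\frac{\cos\alpha}{1+\cos\gamma}\,(x+y),\qquad \|c\|=\frac{|\cos\alpha|}{\cos(\gamma/2)}.
\end{gathered}
\end{equation}
In particular, this set is non-empty if $\dim H\geq3$ and $\gamma\leq2\alpha<\pi$.

Our first lemma allows dimension two, which will be needed in the proof of the second.

\begin{lem}\label{multiples}
Let $K,K'$ be real inner product spaces of dimension at least two, and let $\psi\colon S_K\to S_{K'}$ be a bijection that preserves an angle $\theta\in(0,\pi)\setminus\{\tfrac{\pi}{2}\}$.
Then
\begin{equation}\label{linear}
x+y=2\cos\theta\cdot z\;\Longrightarrow\;\psi(x)+\psi(y)=2\cos\theta\cdot\psi(z)\qquad(x,y,z\in S_K),
\end{equation}
and $\psi$ preserves the angle $\arccos(\cos k\theta)$ for every $k\in\N$.
\end{lem}

\begin{proof}
For \eqref{linear} it is enough to show that unit vectors satisfy
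\begin{equation}\label{midpoint}
x+y=2\cos\theta\cdot z\;\iff\;x\neq y\ \text{ and }\ \{x,y\}^\theta=\{z\}.
\end{equation}
Assume the left-hand side.
Then $x\neq y$ and $z\perp x-y$, so $\langle x,z\rangle=\langle y,z\rangle=\cos\theta$.
Taking the inner product with any $w\in\{x,y\}^\theta$ gives $\langle z,w\rangle=1$, that is, $w=z$.
Now assume the right-hand side.
Then $\langle x+y,z\rangle=2\cos\theta\neq0$, so $y\neq-x$ and \eqref{common} applies.
Since $h$ may be replaced by $-h$ there, uniqueness gives $z=c$.
Thus $x+y$ is a multiple of $z$, with coefficient $\langle x+y,z\rangle=2\cos\theta$.

Next let $\langle x,y\rangle=\cos k\theta$.
Choose a unit vector $e\perp x$ such that the sequence $x_j=\cos j\theta\cdot x+\sin j\theta\cdot e$ has $x_k=y$.
The numbers $t_j=\langle\psi(x_j),\psi(x)\rangle$ satisfy $t_0=1$, $t_1=\cos\theta$ and, by \eqref{linear}, $t_{j-1}+t_{j+1}=2\cos\theta\cdot t_j$.
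Hence $t_k=\cos k\theta$.
\end{proof}

We come to the main construction.
A spherical equilateral triangle with side $\alpha<\tfrac{\pi}{2}$ has angles $\beta\in(\tfrac{\pi}{3},\tfrac{\pi}{2})$.
If five such triangles are laid side by side around a common vertex, then the first and the last outer vertex are at a distance $\alpha'<\alpha$.
They coincide only for the triangles of the icosahedron.

\begin{lem}\label{five}
Let $H$ be real with $\dim H\geq3$.
Suppose that either $X=S_H$ and $0<\alpha<\tfrac{\pi}{2}$, or $X=P(H)$ and $0<\alpha\leq\tfrac{\pi}{3}$.
Put
$$
a=\cos\alpha,\quad b=\sin\alpha,\quad \beta=\arccos\frac{a}{1+a},\quad \alpha'=\arccos\left(a^2+b^2\cos5\beta\right).
$$
Then $\alpha'<\alpha$, and $\alpha'>0$ unless $a=1/\sqrt5$.
Every bijection $\phi$ of $X$ that preserves $\alpha$ also preserves $\alpha'$.
\end{lem}

\begin{proof}
We have $\tfrac{\pi}{3}<\beta<\tfrac{\pi}{2}$, so $|5\beta-2\pi|<\beta$ and $\cos\alpha'>a^2+b^2\cos\beta=a$.
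Moreover, $\alpha'=0$ means $\beta=\tfrac{2\pi}{5}$, which is equivalent to $a=1/\sqrt5$.
For the last assertion we may assume $\alpha'>0$.

We represent the points of $X$ by unit vectors.
Let $v$ represent any point, let $v'$ represent its image, and put $K=v^\perp$ and $K'=(v')^\perp$.
Each $\alpha$-neighbour of the first point is represented by $av+bu$ for exactly one $u\in S_K$, every $u\in S_K$ occurs, and the same holds for $v'$ and $K'$.
So $\phi$ induces a bijection $\psi\colon S_K\to S_{K'}$.
We claim that $\psi$ preserves $\beta$.

Call $u_1$ and $u_2$ \emph{linked} if the corresponding points of $X$ are $\alpha$-neighbours.
This relation is preserved by $\psi$ and $\psi^{-1}$.
The number
\begin{equation}\label{link}
\langle av+bu_1,av+bu_2\rangle=a^2+b^2\langle u_1,u_2\rangle
\end{equation}
equals $a$ exactly when $\sphericalangle(u_1,u_2)=\beta$.
If $a\geq\tfrac12$, then it is at least $2a^2-1\geq-a$, and it equals $-a$ only for $a=\tfrac12$ and $u_2=-u_1$.
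This proves the claim unless $X=P(H)$ and $\alpha=\tfrac{\pi}{3}$.

In that case two vectors are linked when their angle is $\beta$ or $\pi$, and we recover the angle $\beta$ as follows: $\sphericalangle(u_1,z)=\beta$ if and only if there is a $u_2\neq u_1$ such that $z$ is the only vector linked to both $u_1$ and $u_2$.
Indeed, if the angle is $\beta$, take $u_2=2\cos\beta\cdot z-u_1$.
Then $\{u_1,u_2\}^\beta=\{z\}$ by \eqref{midpoint}, and neither $-u_1$ nor $-u_2$ is linked to both, because $\pi-2\beta\notin\{\beta,\pi\}$.
Conversely, a unique $z$ cannot be $-u_1$, since $-u_2$ would then be linked to both as well.
The claim follows.

Finally, take two points at angle $\alpha'$, and represent them by $x,y\in S_H$ with $\langle x,y\rangle=\cos\alpha'$.
By \eqref{common} we can choose $v$ above in $\{x,y\}^\alpha$.
Then $x=av+bu_1$ and $y=av+bu_2$, where $\langle u_1,u_2\rangle=\cos5\beta$ by \eqref{link}.
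Lemma \ref{multiples} gives $\langle\psi(u_1),\psi(u_2)\rangle=\cos5\beta$.
Hence the vectors $av'+b\psi(u_1)$ and $av'+b\psi(u_2)$, which represent the two images, have inner product $\cos\alpha'$.
\end{proof}

Iterating the construction settles all angles up to $\tfrac{\pi}{3}$.

\begin{lem}\label{small}
Let $H$ be real with $\dim H\geq3$, and let $X$ be $S_H$ or $P(H)$.
A bijection $\phi$ of $X$ that preserves an angle $\alpha\in(0,\tfrac{\pi}{3}]$ preserves all angles.
\end{lem}

\begin{proof}
On $(0,\tfrac{\pi}{3}]$ the map $\alpha\mapsto\alpha'$ is continuous and satisfies $0<\alpha'<\alpha$.
The preserved angles $\alpha,\alpha',\alpha'',\dots$ therefore decrease to $0$, as a positive limit would be a fixed point.
Let $\varepsilon$ be one of them.

Given two points at angle $\gamma>0$, represent them by unit vectors at angle $\gamma$, and divide a shortest arc between these vectors into $n=\lceil\gamma/(2\varepsilon)\rceil$ equal parts.
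By \eqref{common} the endpoints of each part have a common $\varepsilon$-neighbour.
So the images of the two given points are at angle at most $2n\varepsilon<\gamma+2\varepsilon$.
Letting $\varepsilon\to0$, we see that $\phi$ does not increase angles.
The same is true of $\phi^{-1}$.
\end{proof}

For the right angle we need Uhlhorn's theorem without completeness.

\begin{lem}\label{uhl}
Let $H$ be real or complex with $\dim H\geq3$.
A bijection $\phi$ of $P(H)$ that preserves the angle $\tfrac{\pi}{2}$ is a Wigner symmetry.
\end{lem}

\begin{proof}
Let $\mathcal{A}$ consist of three mutually orthogonal lines, and let $M$ be their span.
Since $H=M\oplus M^\perp$, we have $P(M)=(\mathcal{A}^{\pi/2})^{\pi/2}$.
Thus $\phi$ maps $P(M)$ onto $P(M')$, where $M'$ is the three-dimensional span of $\phi(\mathcal{A})$.
By (U), $\phi$ preserves all angles within $P(M)$.
Any two lines lie in some such $M$, so (W) applies.
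\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
If $\alpha=\tfrac{\pi}{2}$, then $(\{x\}^\alpha)^\alpha=\{x,-x\}$, so $\psi(-x)=-\psi(x)$.
Hence $\psi$ induces a bijection of $P(H)$ that preserves $\tfrac{\pi}{2}$, and Lemma \ref{uhl} gives (ii).

Let $\alpha\neq\tfrac{\pi}{2}$.
It suffices to find a preserved angle in $(0,\tfrac{\pi}{3}]$.
Indeed, Lemma \ref{small} then shows that the bijection $R$ of $H$ given by $R(tx)=t\psi(x)$ $(t\geq0,\ x\in S_H)$ preserves inner products.
Expanding $\|R(sx+ty)-sRx-tRy\|^2$ shows that $R$ is linear.

Let $m$ be the order of $\alpha$ in the group $\R/2\pi\Z$.
Our assumptions exclude $m=1,2,4$.

\smallskip

\textbf{Case 1:} $5\leq m\leq\infty$.
If $m\geq6$, then some multiple of $\alpha$ lies in $(0,\tfrac{\pi}{3}]$ modulo $2\pi$, and Lemma \ref{multiples} applies.
If $m=5$, that lemma shows that $\tfrac{2\pi}{5}$ is preserved.
As $\cos\tfrac{2\pi}{5}\neq1/\sqrt5$, Lemma \ref{five} yields a preserved angle in $(0,\tfrac{2\pi}{5})$, and such an angle has order at least six.

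\smallskip

\textbf{Case 2:} $m=3$, that is, $\alpha=\tfrac{2\pi}{3}$.
By \eqref{linear}, the even function $g(x)=\psi(x)+\psi(-x)$ satisfies
\begin{equation}\label{triangle}
x+y+z=0\;\Longrightarrow\;g(x)+g(y)+g(z)=0\qquad(x,y,z\in S_H).
\end{equation}
Let $x,y\in S_H$ be orthogonal, and choose a unit vector $e\perp[x,y]$.
The four points $\pm\tfrac12x$ and $\pm\tfrac12y+\tfrac{1}{\sqrt2}e$ form a regular tetrahedron with unit edges, in which $x$ and $y$ are opposite edge vectors.
Label each edge with the value of $g$ at its edge vector, whose orientation does not matter.
By \eqref{triangle} the labels around each face add up to zero.
Add the equations of the two faces containing the edge $x$, and subtract those of the other two faces.
The result is $2g(x)-2g(y)=0$.

Any two unit vectors are orthogonal to a common third one, so $g$ is constant, and $g=0$ by \eqref{triangle}.
Thus $\psi$ is odd, and it preserves $\pi-\alpha=\tfrac{\pi}{3}$.
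\end{proof}


\section{Symmetries of projective spaces}\label{projective}

We now prove Theorems \ref{qubit}, \ref{real} and \ref{complex}, in this order.
The Bloch representation is the bijection $\rho\colon P(\C^2)\to S_{\R^3}$ given by
$$
\rho([(z_1,z_2)])=\left(2\re(\overline{z_1}z_2),\,2\im(\overline{z_1}z_2),\,|z_1|^2-|z_2|^2\right)\qquad(|z_1|^2+|z_2|^2=1).
$$
It doubles angles, since for unit vectors $u,v$ we have
\begin{equation}\label{bloch}
|\langle u,v\rangle|^2=\tfrac12\left(1+\langle\rho([u]),\rho([v])\rangle\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{qubit}]
The bijection $\rho\circ\phi\circ\rho^{-1}$ of $S_{\R^3}$ preserves $2\alpha$.
Let $R$ be the isometry provided by Theorem \ref{sphere}.
By (W), the map $\rho^{-1}\circ R\circ\rho$ has the form $[v]\mapsto[Uv]$ with $U$ unitary or antiunitary.
Antipodal points correspond to orthogonal lines, so the two parts of Theorem \ref{sphere} become (i) and (ii).
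\end{proof}

In real spaces it remains to reduce large angles to small ones.

\begin{proof}[Proof of Theorem \ref{real}]
For $\alpha\leq\tfrac{\pi}{3}$ apply Lemma \ref{small} and (W).
For $\alpha>\tfrac{\pi}{3}$ it is therefore enough to show that $\phi$ preserves $\pi-2\alpha\in(0,\tfrac{\pi}{3})$.
Call a common $\alpha$-neighbour of two distinct lines \emph{isolated} if it is not at angle $\alpha$ from any other of their common $\alpha$-neighbours.
As $\phi$ respects this notion, it suffices to prove the following: \emph{the angle $\gamma$ of the two lines is $\pi-2\alpha$ if and only if the number of their isolated common $\alpha$-neighbours is finite and odd.}

Write the lines as $[x],[y]$, where $x,y\in S_H$ and $\langle x,y\rangle=\cos\gamma$.
Each common $\alpha$-neighbour has exactly one unit representative $z$ with $\langle z,x\rangle=\cos\alpha$, and these representatives form the set $\{x,y\}^\alpha\cup\{x,-y\}^\alpha$.
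By \eqref{common} they are the unit vectors $c_++h$ and $c_-+h$ with $h\perp[x,y]$, where $c_\pm$ is a positive multiple of $x\pm y$ and
$$
\|c_+\|^2=\frac{\cos^2\alpha}{\cos^2(\gamma/2)}\leq2\cos^2\alpha<\frac12,
\qquad
\|c_-\|=\frac{\cos\alpha}{\sin(\gamma/2)}.
$$
The reflection in the plane $[x,y]$ replaces $h$ by $-h$ and permutes the isolated common neighbours.
If their number is odd, then one of them has $h=0$.
This forces $\|c_-\|=1$, that is, $\gamma=\pi-2\alpha$.

Conversely, let $\|c_-\|=1$.
The common neighbours are then $[c_-]$ and the lines $[c_++h]$.
The first is orthogonal to all the others, so it is isolated.
If $\dim H=3$, there are just two others, and the reflection exchanges them, so both or neither are isolated.
If $\dim H\geq4$, then for fixed $h$ the inner product $\langle c_++h,c_++h'\rangle$ takes every value between $2\|c_+\|^2-1<0$ and $1$.
One of these values is $\cos\alpha$, so no $[c_++h]$ is isolated.
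In either case the number is odd.
\end{proof}

From now on $H$ is complex, $\dim H\geq3$, $0<\alpha<\tfrac{\pi}{2}$ and $a=\cos\alpha$.
Let $\T$ be the unit circle of $\C$.
A \emph{projective line} is a set $P(M)\subset P(H)$ with $\dim M=2$, and points of $P(H)$ are \emph{collinear} if some projective line contains them.
Using an orthonormal basis of $M$ and the map $\rho$, we regard $P(M)$ as a copy of $S_{\R^3}$.
The next lemma recognizes collinearity for thin isosceles triangles.

\begin{lem}\label{thin}
Let $p,q\in P(H)$ be at angle $\gamma$, where $0<\gamma<\min(\alpha,\pi-2\alpha)$, and let $r\in\{p,q\}^\alpha$.
The set $T=(\{p,q,r\}^\alpha)^\alpha$ is infinite if and only if $p,q,r$ are collinear.
\end{lem}

\begin{proof}
Suppose that $p,q,r$ lie on a projective line $P(M)$, and let $w\in H$.
Projecting $w$ onto $M$ and using \eqref{bloch}, we see that $[t]\mapsto|\langle w,t\rangle|^2$ $(\|t\|=1)$ is an affine function on the sphere $P(M)$.
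If it equals $a^2$ at the three distinct points $p,q,r$, then it does so on the circle through them.
Hence $T$ contains this circle.

Now suppose that $p=[v_1]$, $q=[v_2]$ and $r=[v_3]$ span a three-dimensional space $M$.
We shall show that $T$ has at most four elements.
Take the $v_j$ to be unit vectors, and choose the phases of $v_2$ and then of $v_3$ so that
$$
\langle v_1,v_2\rangle=\cos\gamma,\qquad \langle v_3,v_2\rangle=\overline{\langle v_3,v_1\rangle},\qquad \re\langle v_3,v_1\rangle\geq0.
$$
Let $w_1,w_2,w_3$ be the basis of $M$ with $\langle w_j,v_k\rangle=a\delta_{jk}$, and put
$$
w(\lambda)=\lambda_1w_1+\lambda_2w_2+w_3,\qquad f(\lambda)=\|w(\lambda)\|^2-1\qquad(\lambda=(\lambda_1,\lambda_2)\in\T^2).
$$
Then
\begin{equation}\label{triple}
\{p,q,r\}^\alpha=\left\{[w(\lambda)+h]\colon\lambda\in\T^2,\ h\perp M,\ \|h\|^2=-f(\lambda)\right\}.
\end{equation}

\smallskip

\textbf{Step 1:} \emph{$f(\lambda)>0$ whenever $\lambda_1=-\lambda_2$, and the open set $\Omega=\{f<0\}$ is non-empty.}
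If $\lambda_1=-\lambda_2$, then $|\langle w(\lambda),v_1-v_2\rangle|=2a$, whereas $\|v_1-v_2\|=2\sin\tfrac{\gamma}{2}<2a$.
So $\|w(\lambda)\|>1$.

For the second assertion put $m=(v_1+v_2)/\|v_1+v_2\|$, so that $\langle v_3,m\rangle\geq0$.
Let the unit vector $z$ move along the shortest arc from $m$ to $v_3$.
It is a real combination of $m$ and $v_3$, so $\langle z,v_2\rangle=\overline{\langle z,v_1\rangle}$, and $[z]$ is always equally far from $p$ and $q$.
At the start $[z]$ is nearer to $p$ than to $r$, since $\tfrac{\gamma}{2}<\alpha-\tfrac{\gamma}{2}$, and at the end $[z]=r$.
Hence some $[z]$ is at the same angle $\sigma$ from all three points.
By the triangle inequality,
$$
2\sigma\leq\measuredangle(p,[m])+\measuredangle([m],[z])+\measuredangle([z],r)=\tfrac{\gamma}{2}+\measuredangle([m],r)\leq\gamma+\alpha<2\alpha.
$$
Thus $(a/\cos\sigma)z$ has norm less than one, and up to a unimodular factor it is one of the vectors $w(\lambda)$.

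\smallskip

Now fix $[t]\in T$ with $\|t\|=1$, and put $g(\lambda)=|\langle w(\lambda),t\rangle|^2-a^2$.
By \eqref{triple}, $g$ vanishes at every zero of $f$.

\smallskip

\textbf{Step 2:} \emph{$g=\kappa f$ for a real constant $\kappa$, and $t\in M$.}
Start from a point of $\Omega$ and let one coordinate run over $\T$, keeping the other fixed.
On this circle $f$ and $g$ are restrictions of real affine functions on $\C$.
By Step 1, $f$ takes both signs there, so it has two distinct zeros.
As $g$ vanishes at both, it is a constant multiple of $f$ on the circle.
It follows that $g/f$ is a constant $\kappa$ on a product of two open arcs contained in $\Omega$.
Both functions are trigonometric polynomials, so $g=\kappa f$ on all of $\T^2$.

Suppose that the component $t'$ of $t$ orthogonal to $M$ is non-zero.
For $\lambda\in\Omega$ choose $s>0$ with $\|st'\|^2=-f(\lambda)$.
Taking $h=\mu st'$ in \eqref{triple} gives
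$$
\left|\langle w(\lambda),t\rangle+\mu s\|t'\|^2\right|=a\qquad(\mu\in\T),
$$
which forces $\langle w(\lambda),t\rangle=0$.
So $g=-a^2$ on $\Omega$, and hence on $\T^2$.
This is impossible because $g$ has zeros.

\smallskip

\textbf{Step 3:} \emph{there is at most one possibility for $[t]$ besides $p,q,r$.}
Put $c_j=\langle w_j,t\rangle$ and $G_{jk}=\langle w_j,w_k\rangle$, so that $at=\sum_j\overline{c_j}v_j$.
Comparing coefficients in $g=\kappa f$ gives
\begin{equation}\label{coeff}
c_j\overline{c_k}=\kappa G_{jk}\quad(j\neq k),\qquad
\sum_j|c_j|^2-a^2=\kappa\Big(\sum_jG_{jj}-1\Big).
\end{equation}
Assume $[t]\notin\{p,q,r\}$.
Then at least two of the $c_j$ are non-zero, so $\kappa\neq0$.
Let $\{j,k,l\}=\{1,2,3\}$.
If $c_l=0$, then $w_l$ is orthogonal to $w_j$ and $w_k$.
So is $v_l$, hence $v_l$ is a multiple of $w_l$, and $v_l\perp v_j$.
But no two of $p,q,r$ are orthogonal.
Therefore $c_1,c_2,c_3$ are all non-zero, and
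$$
|c_j|^2=\frac{(c_j\overline{c_k})(c_l\overline{c_j})}{c_l\overline{c_k}}=\kappa\,\frac{G_{jk}G_{lj}}{G_{lk}}.
$$
The last equation of \eqref{coeff} now reads $\kappa B=a^2$, where $B$ does not depend on $t$.
As $a\neq0$, this determines $\kappa$, hence all nine products $c_j\overline{c_k}$, and hence $[t]$.
\end{proof}

We cannot apply Lemma \ref{thin} to the images of $p$ and $q$, whose angle is unknown.
For them a symmetry argument will be enough.

\begin{proof}[Proof of Theorem \ref{complex}]
For any distinct $p,q\in P(H)$ put
$$
E(p,q)=\left\{r\in\{p,q\}^\alpha\colon(\{p,q,r\}^\alpha)^\alpha\text{ is infinite}\right\}.
$$
Every bijection $\chi$ that preserves $\alpha$ maps $E(p,q)$ onto $E(\chi(p),\chi(q))$.

Let $p,q$ be as in Lemma \ref{thin}.
Then $E(p,q)$ consists of the common $\alpha$-neighbours of $p$ and $q$ on the projective line through them.
On that sphere $p$ and $q$ are distinct and not antipodal, so $E(p,q)$ has at most two elements by \eqref{common}.
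Hence $E(\phi(p),\phi(q))$ is finite.
Let $N$ be the span of $\phi(p)$ and $\phi(q)$.
The Wigner symmetries
$$
[n+h]\mapsto[n+\mu h]\qquad(n\in N,\ h\perp N),
$$
where $\mu\in\T$, fix $\phi(p)$ and $\phi(q)$, so they leave this finite set invariant.
Each of its elements $[n+h]$ has $n\neq0$, because it is not orthogonal to $\phi(p)$.
If also $h\neq0$, its orbit would be infinite.
So $E(\phi(p),\phi(q))\subset P(N)$, and we have proved:
\begin{itemize}
\item[($*$)] if $p,q$ are distinct and sufficiently close, and $r\in\{p,q\}^\alpha$ is collinear with them, then $\phi(p),\phi(q),\phi(r)$ are collinear.
\end{itemize}

Fix a projective line $L$.
For $r\in L$ the set $\{r\}^\alpha\cap L$ is a circle.
As $p$ moves on this circle, the projective line through $\phi(r)$ and $\phi(p)$ is locally constant by ($*$), hence constant.
Denote it by $L_r$.
By its definition, $L_r=L_p$ whenever $r,p\in L$ are $\alpha$-neighbours.
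Any two sufficiently close points of $L$ have a common $\alpha$-neighbour in $L$, by \eqref{common} applied to the spherical angle $2\alpha$.
Thus $r\mapsto L_r$ is locally constant on the connected set $L$, so it has a single value $L'$, and $\phi(L)\subset L'$.
In the same way $\phi^{-1}(L')$ lies in a projective line, which must be $L$.
Therefore $\phi(L)=L'$.

Theorem \ref{qubit} now applies to $\phi|_L\colon L\to L'$.
In both of its cases, two points of $L$ are orthogonal if and only if their images are; in case (ii) this is because the injective map $\phi$ sends $\{[v],[v]^\perp\}$ onto $\{[Uv],[Uv]^\perp\}$.
Since $L$ was arbitrary, $\phi$ preserves the angle $\tfrac{\pi}{2}$, and it is a Wigner symmetry by Lemma \ref{uhl}.
\end{proof}


\end{document}
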